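\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CH}{\mathrm{A}}
\newcommand{\CBM}{\mathrm{C}^{\mathrm{BM}}_\bullet}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vb}[1]{\langle #1\rangle}
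\renewcommand{\setminus}{\smallsetminus}

\title{An elementary proof of the stacky concentration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the concentration theorem of Aranha, Khan, Latyntsev, Park and Ravi.
  Linear algebra on a smooth chart shows that, under their hypothesis, the complement of the closed substack has a finite stratification with one of the given line bundles trivial on each stratum.
  The theorem then follows from the localization sequence.
  The argument does not require affine stabilizers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

\subsection{Main results}

When a split torus $T$ acts on a scheme $X$ of finite type over a field, the equivariant Chow groups of $X$ and of its fixed locus agree once the Chern classes of the nontrivial characters are inverted \cite[Thm.~1]{EG}.
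Aranha, Khan, Latyntsev, Park and Ravi found that this is the case $\sX=[X/T]$ of a theorem about algebraic stacks.
Write $\CH_*$ for the rational cycle groups of \cite{Khan}, on which line bundles act through their first Chern classes.

\begin{thmX}[Stacky concentration]\label{thm:A}
  Let $\sX$ be an Artin stack of finite type over a field, $i:\sZ\to\sX$ a closed immersion, and $\Sigma$ a set of line bundles on $\sX$.
  Assume that at each geometric point $x$ of $\sX\setminus\sZ$, some member of $\Sigma$ is trivial on $B\uAut(x)$.
  Then
  \[ i_*:\CH_*(\sZ)[\Sigma^{-1}]\to\CH_*(\sX)[\Sigma^{-1}] \]
  is bijective.
\end{thmX}

For stacks with affine stabilizers this is \cite[Thm.~A]{AKLPR}.
We deduce it from a statement in which no homology theory appears (see Theorem~\ref{thm:master}).

\begin{thmX}[Trivializing stratification]\label{thm:B}
  Under the hypothesis of Theorem~\ref{thm:A}, $\sX\setminus\sZ$ has a finite stratification by reduced locally closed substacks, on each of which some member of $\Sigma$ is trivial.
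\end{thmX}

Take one such line bundle for each stratum.
By the localization sequence, the product of their first Chern classes kills the kernel and cokernel of $i_*$, which gives Theorem~\ref{thm:A}.

\subsection{Variants and generalizations}

\subsubsection{Chains, bases and coefficients}

We prove the theorem in its general form \cite[Thm.~3.5, Cor.~3.7]{AKLPR}: over a noetherian ring, for complexes of Borel--Moore chains relative to a base stack, and for all the oriented theories considered there.
Torus concentration \cite[Thm.~B]{AKLPR} follows directly.
The separate variant in which $\Sigma$ consists of K-theory classes \cite[Thm.~3.10]{AKLPR} is not treated here.

\subsubsection{Related concentration theorems}

Khan and Ravi \cite[Thm.~B]{KR} lift Theorem~\ref{thm:A} to categories of sheaves.
They also assume affine stabilizers, and they work with theories satisfying the projective bundle formula.
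The idea of deriving concentration from a purely geometric statement appears in the work of Haution \cite{Haution}, whose statement concerns linearly reductive groups acting on affine schemes.

\subsection{Proof}

The proof in \cite{AKLPR} has four steps.
It stratifies the stack by quotients $[X/\mathrm{GL}_n]$, using the theorem of Kresch and Hall--Rydh \cite{Kresch,HR}.
It passes from $\mathrm{GL}_n$ to a maximal torus, using homotopy invariance and a projective bundle formula for stacks.
It then applies Thomason's generic slice theorem \cite{Thomason}, and it concludes by the nilpotence of Chern classes on schemes.

We need none of these results.
By noetherian induction, Theorem~\ref{thm:B} amounts to trivializing a member of $\Sigma$ on a nonempty open of a reduced stack, and two observations achieve this.
\begin{enumerate}
  \item A character of the stabilizer group that is trivial at one sufficiently general point is trivial at the generic point (Lemma~\ref{lem:char}).
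  \item A line bundle on which the generic stabilizer acts trivially is trivial on a nonempty open (Lemma~\ref{lem:90}).
\end{enumerate}
The first is needed only because the geometric points of \cite{AKLPR} do not in general include generic points.

The use of localization and noetherian induction is standard and is shared with \cite{AKLPR}.
So is the use of the constancy of characters of a diagonalizable group.
The second observation is a form of Hilbert's Theorem~90.
For group actions on varieties it is classical and belongs with Rosenlicht's theorem on rational invariants (see \cite{PV} for this circle of ideas).
For stacks it could be derived from the generic gerbe structure, which is used in \cite[\S 4.1]{AKLPR} to allow non-affine stabilizers in the torus case.
We prove it directly by choosing a minimal linear relation, a device familiar from Artin's treatment of Galois theory \cite{Artin}.

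\subsection{Contents of the paper}

Sections~\ref{sec:stacks} and~\ref{sec:IT} fix notation and state the standard facts that we use.
The whole proof is in Sect.~\ref{sec:conc}.
Sect.~\ref{sec:torus} deduces the case of torus actions.

\section{Preliminaries on stacks}\label{sec:stacks}

\subsection{Stacks and points}

Fix a noetherian ring $k$.
Unless we say otherwise, a \emph{stack} is a $1$-Artin stack of finite type over $k$.
As in \cite{AKLPR}, diagonals are quasi-compact and separated, and a \emph{geometric point} is a point with values in an algebraic closure of a residue field of $k$.
Every nonempty $k$-scheme of finite type has a geometric point, by the Nullstellensatz applied to a nonempty fibre.

\subsection{Stabilizers}

Let $x:U\to\sX$ be a morphism from a scheme to a stack.
Its automorphisms form a separated group algebraic space $\uAut(x)$ of finite type over $U$.
If $\cL$ is a line bundle on $\sX$, this group acts on $x^*\cL$ through a character
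\[ \chi_{\cL,x}:\uAut(x)\to\bG_{m,U}, \]
whose formation commutes with base change in $U$.
When $U$ is the spectrum of a field, $\cL|_{B\uAut(x)}$ is trivial exactly when $\chi_{\cL,x}$ is trivial.

\subsection{Diagonalizable groups}

For a finitely generated abelian group $M$, put $D(M)=\Spec\Z[M]$.
We use two textbook facts.
\begin{enumerate}
  \item[(D1)]
  Let $G$ be a separated group algebraic space of finite type over a field $K$; it is a scheme by \cite[Tag~0B8F]{Stacks}.
  Every homomorphism $G\to\bG_{m,K}^r$ is faithfully flat onto the closed subgroup $D(M)_K$, for some quotient $M$ of $\Z^r$ \cite[Thms.~5.39, 12.9]{Milne}.
  \item[(D2)]
  If $V$ is a nonempty connected scheme, the group of characters of $D(M)_V$ is $M$ \cite[Exp.~VIII, \S 1]{SGA3}.
\end{enumerate}

\section{Intersection theory on stacks}\label{sec:IT}

\subsection{Borel--Moore homology}

Fix an oriented $\Q$-linear motivic commutative ring spectrum $\Lambda$ over $k$.
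Fix also a base $S$, which may be any (possibly higher) Artin stack locally of finite type over $k$.
For a stack $f:\sY\to S$ over $S$, the Borel--Moore chains of \cite[\S 2.1]{Khan} are
\[ \CBM(\sY_{/S})\vb{n}=R\Gamma(\sY,f^!\Lambda_S(n)[2n]). \]
Let $\CBM(\sY_{/S})\vb{\ast}$ be their direct sum over $n\in\Z$, and put
\[ H(\sY)=\bigoplus_{s\in\Z}\pi_s\,\CBM(\sY_{/S})\vb{\ast}. \]
For $S=\Spec k$ and $\Lambda$ rational motivic cohomology, the summand $s=0$ is $\CH_*(\sY)$.

First Chern classes of line bundles act on $H(\sY)$ by commuting operators.
Given a set $\Sigma$ of line bundles, $\CBM(\sY_{/S})_{\Sigma\text{-loc}}$ is obtained from $\CBM(\sY_{/S})\vb{\ast}$ by inverting $c_1(\cL)$ for $\cL\in\Sigma$.
This is a filtered colimit, so the sum of its homotopy groups is $H(\sY)[\Sigma^{-1}]$.

\subsection{Localization triangle}

We need only the following properties of $H$.
\begin{enumerate}
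  \item[(H1)]
  $H(\varnothing)=0$, and a closed immersion $i:\sZ\to\sY$ gives a long exact sequence
  \[ \cdots\to H(\sY\setminus\sZ)\to H(\sZ)\xrightarrow{i_*}H(\sY)\to H(\sY\setminus\sZ)\to\cdots \]
  whose maps commute with $c_1(\cL)$ for every line bundle $\cL$ on $\sY$.
  \item[(H2)]
  If $\cL$ is trivial on $\sY$, then $c_1(\cL)$ acts by zero on $H(\sY)$.
\end{enumerate}
The first comes from the triangle $i_*i^!\cF\to\cF\to j_*j^!\cF$ of \cite[Thm.~2.18]{Khan}, where $j$ is the complementary open immersion and $\cF=f^!\Lambda_S$.
Its global sections form a triangle of modules over the cochains of $\sY$, which gives the compatibility with $c_1$.
The second holds because $c_1(\cO)=0$.
Everything below applies to any theory with these two properties, such as Betti or $\ell$-adic Borel--Moore homology.
Rational coefficients play no further role.

\section{Concentration}\label{sec:conc}

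\subsection{The master theorem}

\begin{defn}
  Following \cite{AKLPR}, a set $\Sigma$ of line bundles on a stack $\sX$ satisfies \emph{condition}~(L) if each geometric point $x$ of $\sX$ admits an $\cL\in\Sigma$ with $\chi_{\cL,x}$ trivial.
\end{defn}

Immersions preserve stabilizers, so (L) passes to locally closed substacks.

\begin{thm}\label{thm:master}
  Let $\sX$ be a stack over $S$ and $\Sigma$ a set of line bundles on $\sX$ satisfying \textup{(L)}.
  \begin{enumerate}
    \item[(i)]
    There are reduced closed substacks $\sX_{\mathrm{red}}=\sX_0\supseteq\sX_1\supseteq\dots\supseteq\sX_d=\varnothing$ and $\cL_1,\dots,\cL_d\in\Sigma$ such that $\cL_j$ is trivial on $\sX_{j-1}\setminus\sX_j$.
    \item[(ii)]
    The product $c_1(\cL_1)\cdots c_1(\cL_d)$ annihilates $H(\sX)$.
    In particular,
    \[ \CBM(\sX_{/S})_{\Sigma\textup{-loc}}=0. \]
  \end{enumerate}
\end{thm}

Theorem~\ref{thm:B} is part (i) for $\sX\setminus\sZ$.
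Theorem~\ref{thm:A} is obtained from the next statement by taking $\pi_0$.

\begin{cor}\label{cor:conc}
  Let $i:\sZ\to\sX$ be a closed immersion of stacks over $S$, and let $\Sigma$ be a set of line bundles on $\sX$ satisfying \textup{(L)} on $\sX\setminus\sZ$.
  Then a single finite product of classes $c_1(\cL)$, $\cL\in\Sigma$, kills the kernel and cokernel of $i_*:H(\sZ)\to H(\sX)$.
  In particular,
  \[ i_*:\CBM(\sZ_{/S})_{\Sigma\textup{-loc}}\to\CBM(\sX_{/S})_{\Sigma\textup{-loc}} \]
  is an isomorphism.
\end{cor}

\begin{proof}
  By (H1), the kernel is a quotient of $H(\sX\setminus\sZ)$ and the cokernel is a submodule of it.
  Apply Theorem~\ref{thm:master} to $\sX\setminus\sZ$.
\end{proof}

\subsection{Characters in families}

\begin{lem}\label{lem:char}
  Let $U$ be an integral noetherian affine scheme and $G$ a separated group algebraic space of finite type over $U$.
  There is a nonempty open $V\subseteq U$ with the following property: every character of $G$ that is trivial on the fibre at some field-valued point of $V$ is trivial on $G_V$.
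\end{lem}

\begin{proof}
  Since $G$ is noetherian, among all homomorphisms $\phi:G\to\bG_{m,U}^r$, $r\geq0$, there is one whose kernel is minimal as a closed subspace.
  Every character $\chi$ of $G$ is trivial on $\ker\phi$, for otherwise $(\phi,\chi)$ would have a smaller kernel.

  By (D1), the generic fibre of $\phi$ is faithfully flat onto a subgroup $D(M)$.
  Factoring through a closed subscheme, flatness and surjectivity all spread out from the generic fibre (apply \cite[8.8.2, 8.10.5, 11.2.6]{EGA} to an affine \'etale cover of $G$).
  So over some nonempty open $V$, the map $\phi$ is a faithfully flat homomorphism $G_V\to D(M)_V$.
  It identifies $D(M)_V$ with the fppf quotient $G_V/\ker\phi$.

  By (D2), every character $\chi$ of $G$ therefore satisfies $\chi|_{G_V}=\mu\circ\phi$ for some $\mu\in M$.
  If $\chi$ is trivial at a point $v$ of $V$, then $\mu$ is trivial on $D(M)_v$, so $\mu=0$.
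\end{proof}

\subsection{Generic triviality}

\begin{lem}\label{lem:90}
  Let $\sX$ be a stack and $p:U=\Spec A\to\sX$ a smooth morphism, where $A$ is a domain with fraction field $K$.
  Let $\xi:\Spec K\to\sX$ be the induced point.
  If $\cL$ is a line bundle on $\sX$ with $\chi_{\cL,\xi}$ trivial, then $\cL$ is trivial on a nonempty open substack of $\sX$.
\end{lem}

\begin{proof}
  After shrinking $U$, fix a trivialization $e:p^*\cL\to\cO_U$.
  It also trivializes $\xi^*\cL$.
  The algebraic space $R=\Spec K\times_\sX U$ is nonempty, smooth and of finite type over $K$.
  Choose an \'etale surjection $\Spec B\to R$.
  Then $B$ is a nonzero reduced $K$-algebra, and it comes with a homomorphism $t:A\to B$ and an isomorphism $\alpha:\xi_B\to t^*p$ in $\sX(B)$.
  In the trivializations given by $e$, the isomorphism $\alpha$ acts on $\cL$ by a unit $u\in B^\times$.
  Let $C\subseteq B$ be the $K$-linear span of $t(A)$, which is a subring.

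  \emph{Step 1: $C\cap uC\neq0$.}
  The source and target of $\alpha$, with their trivializations of $\cL$, are defined over $C$.
  Hence the two pull-backs of $\alpha$ to $B\otimes_CB$ have the same source and target, and so differ by a point of $\uAut(\xi)$.
  As $\chi_{\cL,\xi}$ is trivial,
  \[ u\otimes1=1\otimes u\quad\text{in }B\otimes_CB. \]
  Localize at a minimal prime $\mathfrak p$ of the reduced ring $C$.
  Then $C_{\mathfrak p}$ is a field, so the inclusion $C_{\mathfrak p}\subseteq B_{\mathfrak p}$ has a $C_{\mathfrak p}$-linear retraction $\rho$.
  Applying $\mathrm{id}\otimes\rho$ gives $u=\rho(u)$ in $B_{\mathfrak p}$.
  Thus $uh\in C$ for some $h\in C\setminus\mathfrak p$, and $uh\neq0$ because $u$ is a unit.

  \emph{Step 2: a minimal relation trivializes $\cL$.}
  The morphism $p$ is representable, quasi-compact and separated, and $\xi$ is flat.
  So $p_*\cO_U$ is quasi-coherent, and flat base change gives
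  \[ \xi^*p_*\cO_U=\Gamma(R,\cO_R)\subseteq B. \]
  For $a\in A$, the maps $a:\cO_U\to\cO_U$ and $ae:p^*\cL\to\cO_U$ are adjoint to maps
  \begin{equation}\label{eq:maps}
    \cO_\sX\to p_*\cO_U\qquad\text{and}\qquad\cL\to p_*\cO_U.
  \end{equation}
  Under $\xi^*$, these become the linear maps $K\to B$ sending $1$ to $t(a)$ and to $u\,t(a)$, respectively.

  Choose elements $a_i\in A$ such that the $t(a_i)$ form a $K$-basis of $C$.
  Each of the families $(t(a_i))_i$ and $(u\,t(a_i))_i$ is linearly independent, but by Step~1 their concatenation is not.
  Take a minimal dependent subfamily.
  It is finite, with $m\geq1$ members from the first family and $n\geq1$ from the second.
  By minimality, its linear relations form a line, spanned by a relation with no zero coefficient.
  Using the corresponding maps \eqref{eq:maps}, define a coherent sheaf
  \[ \cN=\ker\bigl(\cO_\sX^{\oplus m}\oplus\cL^{\oplus n}\to p_*\cO_U\bigr). \]
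  Since $\xi$ is flat, $\xi^*\cN$ is that line of relations.
  Hence the first and last projections
  \[ \cO_\sX\longleftarrow\cN\longrightarrow\cL \]
  become isomorphisms under $\xi^*$.
  Their kernels and cokernels are then coherent sheaves whose supports miss $\xi$.
  On the complement of these supports, $\cO_\sX\simeq\cN\simeq\cL$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}

(i) By noetherian induction, it suffices to show that if $\sX$ is reduced and nonempty, then some $\cL\in\Sigma$ is trivial on a nonempty open substack.
A smooth atlas of $\sX$ is reduced and locally noetherian, so it contains an integral affine open $U$.
Write $p:U\to\sX$ for the induced morphism, and let $V\subseteq U$ be the open given by Lemma~\ref{lem:char} for $G=\uAut(p)$.
Choose a geometric point $v$ of $V$.
By (L), there is an $\cL\in\Sigma$ such that $\chi_{\cL,p}$ is trivial at $v$.
It is then trivial over all of $V$, and in particular at the generic point.
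Now apply Lemma~\ref{lem:90}.

(ii) By (H2), $c_1(\cL_j)$ kills $H(\sX_{j-1}\setminus\sX_j)$.
By (H1), it therefore sends $H(\sX_{j-1})$ into the image of $H(\sX_j)$.
So the product of all the $c_1(\cL_j)$ sends $H(\sX_0)$ into the image of $H(\sX_d)=0$.
Finally, $H(\sX_0)\simeq H(\sX)$ by (H1), since $\sX\setminus\sX_0$ is empty.
\qed

\subsection{Non-quasi-compact stacks}

For $\sX$ only locally of finite type, the localized complex is defined in \cite[\S 3.7]{AKLPR} as the limit of those of the quasi-compact opens of $\sX$.
Under (L), every term is zero by Theorem~\ref{thm:master}.
So the vanishing holds in this setting too, for arbitrary stabilizers.

\section{Torus concentration}\label{sec:torus}

Let a split torus $T=\bG_{m,k}^r$ act on a stack $X$.
The \emph{$T$-stabilizer} of a geometric point $x:\Spec\kappa\to X$ is the image of the homomorphism $\uAut_{[X/T]}(x)\to T_\kappa$ induced by $[X/T]\to BT$.

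\begin{cor}
  Let $Z\subseteq X$ be a $T$-invariant closed substack such that no geometric point of $X\setminus Z$ has the whole torus as its $T$-stabilizer.
  Let $\Sigma$ be the set of line bundles on $[X/T]$ given by the nontrivial characters of $T$.
  Then
  \[ i_*:\CBM([Z/T]_{/BT})_{\Sigma\textup{-loc}}\to\CBM([X/T]_{/BT})_{\Sigma\textup{-loc}} \]
  is an isomorphism, and the same holds for some finite subset of $\Sigma$.
\end{cor}

\begin{proof}
  A geometric point of $[(X\setminus Z)/T]$ lifts to a geometric point $x$ of $X\setminus Z$.
  By (D1), the $T$-stabilizer of $x$ is $D(M)_\kappa$ for a proper quotient $M$ of $\Z^r$.
  Any nonzero element of $\ker(\Z^r\to M)$ gives a member of $\Sigma$ on which $\uAut_{[X/T]}(x)$ acts trivially.
  Thus (L) holds on the complement of $[Z/T]$, and Corollary~\ref{cor:conc} applies with $S=BT$.
\end{proof}

\end{document}
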